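# The rank of a symmetric fusion category in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czenky proved that a non-super-Tannakian symmetric fusion category in characteristic $p\ge5$ has rank at least $(p-1)/2$. We strengthen this bound, and replace it by an exact product formula when there is no nontrivial super-Tannakian subcategory. We classify the non-super-Tannakian categories of rank at most $p-1$, which answers both of Czenky's questions, and we prove a sharp quadratic gap for large $p$. We also prove rank finiteness and a boundedness conjecture of Coulembier, Etingof and Ostrik.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $p\ge5$, and $\kappa=(p-1)/2$. The Verlinde category $\mathrm{Ver}_p=\mathrm{Ver}_p^+\boxtimes\mathrm{sVec}$ has simple objects $L_1=\mathbf 1,\dots,L_{p-1}$, and $\mathrm{Ver}_p^+$ is spanned by those of odd index.

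For a Dynkin type $Q$ with Coxeter number less than $p$, let $\mathrm{Ver}_p(Q)$ be the semisimplified category of tilting modules of the adjoint group of type $Q$. For $p\ge7$ put $\mathcal D_p=\mathrm{Ver}_p(D_\kappa)$, where $D_3=A_3$.

### Previous results

Czenky [Cz] proved that a non-super-Tannakian symmetric fusion category has rank at least $\kappa$, and at least $p-1$ if its fibre functor to $\mathrm{Ver}_p$ is surjective. She classified rank 3 and part of rank 4, and asked two questions.

1. Is $\mathrm{Ver}_p^+$ the only non-super-Tannakian example of rank $(p-1)/2$?
2. Is there one of rank $(p+1)/2$?

The first was answered positively for $p=5$ in [EOV] and for $p=7$ in [Cz]. I know of no later improvement of her bounds.

Coulembier, Etingof and Ostrik conjectured a classification of semisimple symmetric tensor categories of moderate growth [CEO1, Conjecture 4.1]. They also made the weaker conjecture that simple linearly reductive group schemes in $\mathrm{Ver}_p$ have Lie algebras of bounded dimension [CEO1, Conjecture 1.4]. They announced the case $p=5$ and left $p\ge7$ open.

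In 2026, Newton [N] classified the simple based Lie algebras in $\mathrm{Ver}_p$ of length at most 3 and disproved the classification conjecture at $p=29$. Etingof and Hu [EH] computed the cohomology of linearly reductive Lie algebras in $\mathrm{Ver}_p^+$. Their theorem is our main input.

### New results

Let $\mathcal C$ be a symmetric fusion category over $k$, and $\mathcal T$ its maximal super-Tannakian subcategory.

**Theorem 1.** *If $\mathcal C$ is not super-Tannakian, then*
$$\operatorname{rank}\mathcal C\ \ge\ \frac{p-1}{2}\,\operatorname{rank}\mathcal T,$$
*with equality if and only if $\mathcal C\simeq\mathrm{Ver}_p^+\boxtimes\mathcal T$.*

This contains both of Czenky's bounds, since a surjective fibre functor forces $\mathcal T\neq\mathrm{Vec}$ (Proposition 6).

Proposition 6 attaches to $\mathcal C$ a Lie algebra $\mathfrak g$ in $\mathrm{Ver}_p^+$ and a symmetric fusion category $\mathcal C_0$ of $\mathfrak g$-modules, which we call the *core*. We have $\mathfrak g=0$ exactly when $\mathcal C$ is super-Tannakian, and $\mathcal C_0=\mathcal C$ when $\mathcal T=\mathrm{Vec}$. Define the *degrees* $2\le d_1\le\dots\le d_r\le\kappa$ by
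$$\mathfrak g\cong L_{2d_1-1}\oplus\dots\oplus L_{2d_r-1}.$$

**Theorem 2.** *The algebra of invariants $A=\operatorname{Hom}_{\mathfrak g}(\mathbf 1,S\mathfrak g^*)$ is a graded complete intersection, with generators of degrees $d_i$ and relations of degrees $p+1-d_i$. Moreover*
$$\operatorname{rank}\mathcal C_0=\prod_{i=1}^r\frac{p+1-d_i}{d_i}.$$

If $\mathfrak g\ne0$ then $d_1=2$. So Czenky's bound is the first factor, and every other factor exceeds 1. For $\mathrm{Ver}_p(Q)$ the formula recovers the classical count of weights in an alcove. Newton's counterexample has degrees $2,8,14$, and hence rank 44.

**Theorem 3.** *The non-super-Tannakian symmetric fusion categories of rank at most $p-1$ are exactly the following.*

| Rank | Categories |
|---|---|
| $(p-1)/2$ | $\mathrm{Ver}_p^+$ |
| $(p+3)/2$, for $p\ge7$ | $\mathcal D_p$ |
| $p-1$, for all $p$ | $\mathrm{Ver}_p$ and $\mathrm{Ver}_p^+\boxtimes\operatorname{Rep}(\mathbb Z/2)$ |
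| $p-1$, for $p=5,11,17,23$ respectively | $\mathrm{Ver}_5^+\boxtimes\mathrm{Ver}_5^+$, $\mathrm{Ver}_{11}(B_2)$, $\mathrm{Ver}_{17}(G_2)$, $\mathrm{Ver}_{23}(E_7)$ |

So the answers to Czenky's questions are yes and no, for every $p\ge5$. Theorem 3 also completes the non-super-Tannakian classification in rank 4: there are three examples, all in characteristic 5.

**Theorem 4.** *For all sufficiently large $p$, a nontrivial core other than $\mathrm{Ver}_p^+$ and $\mathcal D_p$ satisfies*
$$\operatorname{rank}\mathcal C_0\ \ge\ \frac{(p-1)(p-5)}{12},$$
*with equality exactly for $\mathrm{Ver}_p(G_2)$. Consequently, for each $c>0$ and all $p$ large in terms of $c$, every non-super-Tannakian $\mathcal C$ of rank at most $cp$ has core $\mathrm{Ver}_p^+$ or $\mathcal D_p$.*

**Theorem 5.** *Fix $k$.*

*(a) There are only finitely many simple linearly reductive based Lie algebras in $\mathrm{Ver}_p^+$. Hence [CEO1, Conjecture 1.4] holds for all $p\ge5$.*

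*(b) There are only finitely many symmetric fusion categories over $k$ of any given rank.*

It is shown in [CEO1] that Conjecture 1.4 implies Conjectures 1.2 and 1.3 of that paper, so these hold too. Conjecture 1.2 is a lower bound on the number of non-negligible summands of tensor powers.

Newton's classification is used only for rank exactly $p-1$ in Theorem 3 and in the last step of Theorem 4. I have not computed the threshold in Theorem 4.

## 2. Known facts

### 2.1. Symmetric and exterior powers

These facts are from [EOV, §2] and [Et, Proposition 5.1]; see also [EH, §3.1]. Let $\zeta=e^{2\pi i/p}$. For $1\le t\le\kappa$, the Grothendieck ring of $\mathrm{Ver}_p$ has a real character $\chi_t$ with
$$\chi_t(L_{2m+1})=\sum_{|j|\le m}\zeta^{tj},\qquad \chi_t(L_{p-1})=-1.$$

Let $n=2m+1$ with $3\le n\le p-2$. The last nonzero exterior and symmetric powers of $L_n$ are $\Lambda^nL_n\cong S^{p-n}L_n\cong\mathbf 1$, and
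$$\sum_a\chi_t(\Lambda^aL_n)(-u)^a=\prod_{|j|\le m}(1-u\zeta^{tj}),\qquad
\sum_b\chi_t(S^bL_n)u^b=\frac{1-u^p}{\prod_{|j|\le m}(1-u\zeta^{tj})}.\tag{1}$$

For even $n$ we have $S^bL_n=L_{p-1}^{\otimes b}\otimes\Lambda^bL_{p-n}$. The first formula in (1) also holds for $L_1$, so
$$\chi_t(SL_n)=0\quad\text{for even }n.\tag{2}$$

**(K)** Let $V=\bigoplus_{i=1}^rL_{n_i}$ with each $n_i\ge3$ odd. The cohomology of the Koszul algebra $\Lambda V\otimes SV$ is an exterior algebra on $r$ copies of $\mathbf 1$. The $i$-th generator lies in $\Lambda^{n_i}V\otimes S^{p-n_i}V$.

### 2.2. Group schemes

A symmetric fusion category has a symmetric tensor functor $F$ to $\mathrm{Ver}_p$ [O1], unique up to isomorphism [EOV]. The fundamental group of $\mathrm{Ver}_p$ is $\pi\times\mathbb Z/2$, where $\pi$ is that of $\mathrm{Ver}_p^+$.

Tannakian duality [CEO2, Theorem 4.2.1] matches pairs $(\mathcal C,F)$ with pairs $(G,\phi)$. Here $\phi:\pi\times\mathbb Z/2\to G$ induces the canonical action on $\mathcal O(G)$ by conjugation. The category $\mathcal C=\operatorname{Rep}(G,\phi)$ consists of the $G$-modules on which $\phi$ induces the canonical action. The same holds over $\mathrm{Ver}_p^+$, with $\pi$ alone.

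For a fusion category, $G$ is finite and linearly reductive, meaning that all its modules are semisimple. Under conjugation,
$$\mathcal O(G)\cong\bigoplus_{X\in\operatorname{Irr}\mathcal C}X\otimes X^*.\tag{3}$$
Thus $\operatorname{rank}\mathcal C$ is the dimension of the algebra of class functions $\mathrm{Cl}(G)=\operatorname{Hom}_G(\mathbf 1,\mathcal O(G))$. The characters of the simple objects form a basis of it.

Closed subgroups of $G$ are linearly reductive, because surjective tensor functors preserve projectives [EGNO, Theorem 6.1.16].

Let $G_0\subset G$ be the largest ordinary subgroup scheme. Write $\operatorname{Lie}G=\operatorname{Lie}G_0\oplus\mathfrak g$, where $\mathfrak g$ is the sum of the simple subobjects other than $\mathbf 1$. Venkatesh [V] proved that $G\mapsto(G_0,\operatorname{Lie}G)$ is an equivalence onto the category of Harish-Chandra pairs, and that
$$\mathcal O(G)\cong\mathcal O(G_0)\otimes S\mathfrak g^*\quad\text{as algebras}.\tag{4}$$
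The group $\pi$ corresponds to the pair $(1,L_3)$. The canonical action of its Lie algebra $L_3$ on $L_n$ is nonzero for $1<n<p-1$; see [N, §2].

### 2.3. Lie algebras

A Lie algebra $\mathfrak g$ in $\mathrm{Ver}_p^+$ is *based* if it has a homomorphism $\phi:L_3\to\mathfrak g$ through which the adjoint action of $L_3$ is the canonical one. A *core algebra* is a based Lie algebra in $\mathrm{Ver}_p^+$ whose finite-length modules are all semisimple.

A core algebra has no summand $\mathbf 1$, and its subalgebras are linearly reductive [EH, §2.4]. It defines a finite group scheme $K=\exp\mathfrak g$ with $\mathcal O(K)=U(\mathfrak g)^*$ and $\operatorname{gr}\mathcal O(K)=S\mathfrak g^*$. It also defines a symmetric fusion category $\mathcal C_0=\operatorname{Rep}(K,\phi)$ over $\mathrm{Ver}_p^+$.

Each $\mathrm{Ver}_p(Q)$ arises in this way [CEN, §3]. Its degrees are those of the Weyl group, after deleting $(p+1)/2$ and pairs $\{d,p+1-d\}$ [EH, §4]. In particular, $\mathcal D_p$ has degrees $2,\kappa$.

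**(EH)** [EH, Theorem 1.1]. For a core algebra, the Chevalley–Eilenberg cohomology $E=H^\bullet_{CE}(\mathfrak g)$ is an ordinary exterior algebra on generators of degrees $2d_i-1$. It is isomorphic to $(\Lambda\mathfrak g^*)^{\mathfrak g}$. Cohomology with coefficients in a simple module with nonzero action vanishes.

**(N)** [N, Theorem 1, length two; this proves CEO1, Conjecture 4.4]. A simple core algebra with degrees $2,d$ is that of $\mathrm{Ver}_p(Q)$, where $(Q,d)$ is one of
$$(A_2,3),\quad(B_2,4),\quad(G_2,6),\quad(D_\kappa,\kappa),\quad(E_7,8)\text{ with }p=23,\quad(E_8,12)\text{ with }p=37.$$

## 3. The core

Closely related structural statements appear in [CEO1]. Our proof uses the positivity of the character values of (3), which are the formal codegrees of [O2].

**Proposition 6.** *Let $\mathcal C=\operatorname{Rep}(G,\phi)$ be a symmetric fusion category, with $G_0$ and $\mathfrak g$ as in §2.2. Then $\mathfrak g$ is a core algebra, and*
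$$G=K\rtimes G_0,\qquad K=\exp\mathfrak g,\qquad G_0=D\rtimes\Gamma.$$
*Here $D$ is infinitesimal and diagonalizable, and $\Gamma$ is a finite group of order prime to $p$. The group $D$ centralizes $K$, and $G_0$ centralizes $\phi(\pi)\subset K$. The element $z=\phi(-1)\in\Gamma$ is central in $G$, and $\mathcal T=\operatorname{Rep}(G_0,z)$.*

*Proof.* The description of $G_0$ is Nagata's theorem [DG, IV, 3.6]. By (3),
$$\chi_1(\mathcal O(G))=\sum_X\chi_1(FX)^2>0.$$
So (2) and (4) show that $\mathfrak g$ and $\mathcal O(G)$ lie in $\mathrm{Ver}_p^+$. Since $z$ acts on $\mathcal O(G)$ by parity, it is central.

The identity component $G^\circ$ is linearly reductive and contains $\phi(\pi)$, so (3) applies to it. Filter $\mathcal O(G^\circ)$ by powers of its maximal ideal. By (4), the associated graded algebra is $R\otimes S\mathfrak g^*$, where $R$ is generated by $(\operatorname{Lie}D)^*$. The group $D$ acts trivially on $R$ by conjugation.

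Suppose that the $D$-module $\mathfrak g^*$ has a summand $L_n\otimes\theta$, where $\theta$ is a nontrivial element of the character group $\widehat D$. For $t=1$, the second polynomial in (1) has a root $\omega$ with $\omega^p=1$. Since $\widehat D$ is a $p$-group, there is a homomorphism $\lambda:\widehat D\to\mathbb C^\times$ with $\lambda(\theta)=\omega$.

The character $\chi_1\otimes\lambda$ then vanishes on $S(L_n\otimes\theta)$, and hence on $\mathcal O(G^\circ)$. But by (3) its value there is a sum of squared absolute values, one of which is 1. This is a contradiction.

So $D$ acts trivially on $\operatorname{gr}\mathcal O(G^\circ)$. Being diagonalizable, it acts trivially on $\mathcal O(G^\circ)$, so it is central in $G^\circ$. The submodule $\operatorname{Lie}D\subset\operatorname{Lie}G$ has a $G^\circ$-stable complement, which can only be $\mathfrak g$. Thus $\mathfrak g$ is an ideal, and $G$ has the same Harish-Chandra pair as $K\rtimes G_0$.

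The subgroup $K$ is linearly reductive and contains $\phi(\pi)$, so $\mathfrak g$ is a core algebra. The canonical action of $\pi$ on the ordinary scheme $G_0$ is trivial, so $\phi(\pi)$ commutes with $G_0$.

Finally, uniqueness of fibre functors gives $\mathcal T=F^{-1}(\mathrm{sVec})$. If $FX\in\mathrm{sVec}$, then $\mathfrak g$ acts on $X$ by zero, because $\operatorname{Hom}(\mathfrak g,FX\otimes FX^*)=0$. Conversely, if $\mathfrak g$ acts by zero then so does $L_3$, and $FX\in\mathrm{sVec}$. Hence $\mathcal T=\operatorname{Rep}(G_0,z)$. ∎

We record a comparison between $\mathcal C$ and its core. Pull a function back from $K$ to $G^\circ=K\times D$, and extend it by zero to $G$. This gives an embedding
$$\mathrm{Cl}(K)^\Gamma\hookrightarrow\mathrm{Cl}(G).\tag{5}$$
Since $\Gamma$ permutes the basis of characters of $\mathrm{Cl}(K)$, it follows that
$$\operatorname{rank}\mathcal C_0\le|\Gamma|\cdot\operatorname{rank}\mathcal C.\tag{6}$$
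Also $\Gamma$ has at most $\operatorname{rank}\mathcal T$ conjugacy classes. By Landau's theorem, $|\Gamma|$ is therefore bounded in terms of $\operatorname{rank}\mathcal T$.

## 4. Proof of Theorem 2

We adapt the classical transgression argument of Cartan, Chevalley, Koszul and Borel. Classically the Weil algebra is acyclic and the invariants form a polynomial ring. Here the Weil algebra has cohomology, and this cohomology supplies the relations.

Put $n_i=2d_i-1$, so $n_i\le p-2$.

**Step 1: the Weil algebra.** Let $\mathbf W$ be the free graded-commutative differential algebra in $\mathrm{Ver}_p^+$ on a copy $\xi$ of $\mathfrak g^*$ in degree 1. It is generated by $\xi$ and $\partial\xi$. Put $W=\operatorname{Hom}_{\mathrm{Ver}_p}(\mathbf 1,\mathbf W)$, an ordinary finite-dimensional differential graded algebra. By (K),
$$H(W)=\Lambda(y_1,\dots,y_r),\qquad\deg y_i=2p-n_i\ge p+2.\tag{7}$$

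Replace the generators $\partial\xi$ by the curvature $\Omega=\partial\xi+\frac12[\xi,\xi]$. The Jacobi identity gives the usual formulas
$$\partial\xi=\Omega-\tfrac12[\xi,\xi],\qquad\partial\Omega=[\Omega,\xi].$$
Now $\mathbf W=\Lambda\mathfrak g^*\otimes S\mathfrak g^*$. The differential is the Chevalley–Eilenberg differential with coefficients in $S\mathfrak g^*$, plus the Koszul differential, which raises symmetric degree by one. In particular, $A_e$ consists of cocycles of degree $2e$.

Filter $W$ by symmetric degree. By (EH), multiplication gives an isomorphism
$$A\otimes E\cong H(\operatorname{gr}W).\tag{8}$$

**Step 2: transgression.** We claim that the generators $x_i\in E^{n_i}$ can be chosen with the following property. There is $w_i\in W^{n_i}$ whose component of symmetric degree zero represents $x_i$, and such that $f_i:=\partial w_i$ lies in $A_{d_i}$.

Let $n\le p-2$ be odd, and suppose this has been done for all $n_i<n$. Let $E'\subset E$ be generated by these $x_i$. Let $B=A\otimes\Lambda(w_i:n_i<n)$, with $\partial w_i=f_i$. By (8), $B$ embeds in $W$ and
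$$H(\operatorname{gr}(W/B))=A\otimes(E/E').$$
This vanishes in degrees below $n$, and its part of positive symmetric degree vanishes in degrees at most $n+1$. There are two consequences.

* Each $x_i$ with $n_i=n$ lifts to some $w_i\in W^n$ with $\partial w_i\in B$.
* $H^j(W/B)=0$ for $j<n$. Together with (7), this gives $H^j(B)=0$ for $1\le j\le n$.

Let $P=k[t_i:n_i<n]$, with $t_i$ of weight $d_i$ acting on $A$ by $f_i$. Then $B$ is the Koszul complex computing $\operatorname{Tor}^P(A,k)$. The weight $e$ part of $\operatorname{Tor}_s$ has cohomological degree $2e-s$. By the second consequence, $\operatorname{Tor}_1$ vanishes in weights at most $(n+1)/2$.

In a minimal free resolution, the lowest weight of a generator increases strictly at each step. So for $s\ge1$, the space $\operatorname{Tor}_s$ lies in weights at least $(n+1)/2+s$, and hence in degrees at least $n+1+s$.

Therefore every class in $H^{n+1}(B)$ is represented by an element of $A$. Write $\partial w_i=f_i+\partial b_i$ with $f_i\in A$ and $b_i\in B$, and replace $w_i$ by $w_i-b_i$. This changes $x_i$ only by an element of $E'$, and the claim follows.

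**Step 3: the relations.** By (8), the map $A\otimes\Lambda(w_1,\dots,w_r)\to W$ is a quasi-isomorphism of algebras. With $P=k[t_1,\dots,t_r]$, we obtain
$$\operatorname{Tor}^P(A,k)\cong\Lambda(y_1,\dots,y_r).$$

We finish as in the Tate–Assmus characterization of complete intersections. The left side is bigraded, so we may choose the generators $y_i$ bihomogeneous, say $y_i\in\operatorname{Tor}_{s_i}$. Each $s_i$ is odd because $\deg y_i$ is odd. Since $y_1\cdots y_r\ne0$, we have $\sum s_i\le r$. Hence every $s_i$ equals 1.

So $\operatorname{Tor}_0=k$, and $\operatorname{Tor}_1$ has a basis of weights $(2p-n_i+1)/2=p+1-d_i$. This says that
$$A=P/(\theta_1,\dots,\theta_r),\qquad\deg\theta_i=p+1-d_i.$$
As $A$ is finite-dimensional, the $\theta_i$ form a regular sequence. Thus
$$\sum_e(\dim A_e)u^e=\prod_{i=1}^r\frac{1-u^{p+1-d_i}}{1-u^{d_i}}.\tag{9}$$

By semisimplicity $\operatorname{gr}\mathrm{Cl}(K)=A$, so $\operatorname{rank}\mathcal C_0=\dim A$. Letting $u\to1$ in (9) completes the proof. ∎

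Write $N_d$ for the number of $i$ with $d_i=d$. The relations have degree at least $(p+3)/2$, so
$$\dim A_2=N_2,\qquad\dim A_d\ge N_d.\tag{10}$$

**Lemma 7.** *A core algebra is a direct sum of simple ideals, each a core algebra. A simple core algebra has $N_2=1$. It has a nondegenerate invariant symmetric form, unique up to scalar, and this form is nonzero on $\phi(L_3)$.*

*Proof.* Decompose the adjoint module into simple submodules, as in [EH]. These are commuting ideals, each based by the projection of $\phi$. Each projection is nonzero and each ideal is nonabelian, because the canonical action is nonzero.

For simple $\mathfrak g$ we thus have $N_2\ge1$. Schur's lemma and (10) give $N_2=\dim A_2=1$. The resulting form is nondegenerate by simplicity. So it is nondegenerate on the isotypic component $\phi(L_3)$. ∎

**Lemma 8.** *Let $\mathfrak g\neq0$ be a core algebra.*

*(a) If $(p+1)/3<d\le\kappa$, then $N_d\le N_{p+1-2d}$.*

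*(b) If $d_i>(p+1)/3$ for all $i\ge2$, then $\mathcal C_0\simeq\mathrm{Ver}_p^+$, or $p\ge7$ and $\mathcal C_0\simeq\mathcal D_p$.*

*Proof.* (a) The polynomial (9) has no pole at a primitive $d$-th root of unity. So at least $N_d$ of the numbers $p+1-d_j$ are divisible by $d$. These numbers lie strictly between $d$ and $3d$, so those divisible by $d$ equal $2d$.

(b) In (a) we have $p+1-2d<(p+1)/3$. The only degree that can be this small is $d_1=2$. Hence either $r=1$ and $K=\pi$, or $p\ge7$ and $\mathfrak g=L_3\oplus L_{p-2}$.

In the second case, the brackets involving $L_3$ are prescribed by the canonical action. Since $\Lambda^2L_{p-2}=L_3$, the remaining bracket is given by one scalar. By Lemma 7, $\mathfrak g$ is simple, so this scalar is nonzero. Rescaling $L_{p-2}$ makes it 1. Thus $\mathfrak g$ is unique, and it is the core algebra of $\mathcal D_p$. ∎

For $p=7$, the hypothesis of (b) holds for every simple core algebra. So every core in characteristic 7 is a Deligne product of copies of $\mathrm{Ver}_7^+$ and $\mathcal D_7$.

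## 5. Proofs of Theorems 1 and 3

### Proof of Theorem 1

Since $\mathfrak g\ne0$, Proposition 6 gives a subgroup $\pi\times G_0\subset G$. Consider the restriction map
$$\rho:\mathrm{Cl}(G)\to\mathrm{Cl}(\pi)\otimes\mathrm{Cl}(G_0).$$
The target has dimension $\kappa\cdot\operatorname{rank}\mathcal T$. Write $\mathfrak m_K$ and $\mathfrak m_\pi$ for the augmentation ideals.

*The map $\rho$ is surjective.* Pulling back along $G\to G_0$ shows that the image contains $1\otimes\mathrm{Cl}(G_0)$.

By Lemma 7, some element of $A_2$ is nonzero on $\phi(L_3)$. Average it over $\Gamma$. This does not change its restriction, since $\Gamma$ fixes $\phi$. By semisimplicity, lift the result to a $G$-invariant function $q\in\mathfrak m_K^2$.

For a point $g$ of $G$, let $\bar g$ be its image in $G/D=K\rtimes\Gamma$. Then $\bar g^{|\Gamma|}$ lies in $K$, and $g\mapsto q(\bar g^{|\Gamma|})$ is a class function on $G$. Its restriction to $\pi\times G_0$ is
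$$(y,g_0)\mapsto q(\phi(y)^{|\Gamma|}).$$
This lies in $\mathfrak m_\pi^2$. Its quadratic term is $|\Gamma|^2$ times that of $q|_\pi$, so it is nonzero.

By Theorem 2, $\operatorname{gr}\mathrm{Cl}(\pi)=k[f]/(f^\kappa)$ with $\deg f=2$. So this function generates $\mathrm{Cl}(\pi)\otimes1$. Hence $\rho$ is surjective, which proves the inequality.

*The map $\rho$ is not injective if $r\ge2$.* The top degree of $S\mathfrak g^*$ is $\nu=\sum_i(p-n_i)>p-3$, and $\mathfrak m_K^\nu=S^\nu\mathfrak g^*\cong\mathbf 1$. The group $K$ acts trivially on this object. We check that $\Gamma$ does too.

Normalize the forms on the simple ideals to have the same nonzero pullback to $L_3$. Their sum is nondegenerate and $\Gamma$-invariant. So $\Gamma$ acts with determinant $\pm1$ on each multiplicity space $M_n=\operatorname{Hom}(L_n,\mathfrak g^*)$. The group $\prod_nGL(M_n)$ acts on $S^\nu\mathfrak g^*$ by a character, and looking at scalar matrices shows that it is $\prod_n\det_{M_n}^{\,p-n}$. Every exponent $p-n$ is even, so $\Gamma$ acts trivially.

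By (5) we obtain a nonzero class function on $G$. It is killed by $\rho$, because $\mathfrak m_\pi^{p-2}=0$.

Equality therefore forces $r=1$. Then $G=\pi\times G_0$, so $\mathcal C\simeq\mathrm{Ver}_p^+\boxtimes\mathcal T$. The converse is clear. ∎

### Proof of Theorem 3

Suppose $\operatorname{rank}\mathcal C\le p-1$. If $\mathcal T\ne\mathrm{Vec}$, Theorem 1 gives $\mathcal C\simeq\mathrm{Ver}_p^+\boxtimes\mathcal T$ with $\operatorname{rank}\mathcal T=2$. Then $G_0=\mathbb Z/2$, and $\mathcal T$ is $\operatorname{Rep}(\mathbb Z/2)$ or $\mathrm{sVec}$.

If $\mathcal T=\mathrm{Vec}$, Theorem 2 gives
$$\prod_{i\ge2}\frac{p+1-d_i}{d_i}\le2,$$
where every factor exceeds 1. If $d_i>(p+1)/3$ for all $i\ge2$, apply Lemma 8(b). Otherwise some factor is at least 2. Then $r=2$, $d_2=(p+1)/3$, and the rank is $p-1$.

In this last case, for $p=5$, Lemma 7 shows that $\mathfrak g$ is a sum of two ideals $L_3$. So $\mathcal C\simeq\mathrm{Ver}_5^+\boxtimes\mathrm{Ver}_5^+$. For $p>5$, the algebra $\mathfrak g$ is simple, and (N) leaves only $(p,d_2)=(11,4),(17,6),(23,8)$.

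All the listed categories have the stated ranks, by Theorem 2. ∎

## 6. Proof of Theorem 5

The idea is to treat the character values of $\mathfrak g$ as a random variable. Simplicity fixes its variance, and Theorem 2 and (EH) control its tails.

### Simple core algebras have bounded length

Let $\mathfrak g$ be a simple core algebra. The complexified Grothendieck ring of $\mathcal C_0$ is a commutative $*$-algebra with the positive trace $Y\mapsto\dim\operatorname{Hom}(\mathbf 1,Y)$. So its characters $\chi$ satisfy $\chi(Y^*)=\overline{\chi(Y)}$, and they carry a probability measure with
$$\mathbb E\,\chi(Y)=\dim\operatorname{Hom}_{\mathcal C_0}(\mathbf 1,Y).$$
By Lemma 7, $\mathfrak g\cong\mathfrak g^*$. Hence $\chi(\mathfrak g)$ is real and $\mathbb E\,\chi(\mathfrak g)^2=1$.

Put $\lambda_\chi(u)=\sum_a\chi(\Lambda^a\mathfrak g)(-u)^a$. Its coefficients are real, since exterior powers in $\mathrm{Ver}_p^+$ commute with duality [EH, Lemma 2.2].

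The Koszul complex of $\mathfrak g$ is a complex in $\mathcal C_0$. By (K), its cohomology is a sum of unit objects, on which $\mathfrak g$ must act by zero. Taking Euler characteristics gives
$$\lambda_\chi(u)\sum_b\chi(S^b\mathfrak g)u^b=(1-u^p)^r.\tag{11}$$

So all roots of $\lambda_\chi$ are $p$-th roots of unity, and $\lambda_\chi>0$ on $[0,1)$. The function $Y_\chi=-\log\lambda_\chi$ therefore belongs to
$$\mathcal U=\operatorname{span}_{\mathbb R}\{\log|1-u\zeta^a|:0\le a<p\}.$$
This finite-dimensional space depends only on $p$. Note that $Y_\chi'(0)=\chi(\mathfrak g)$.

We claim that there is a constant $b=b(p)$ such that
$$\varepsilon|Y'(0)|\le b\int_0^1|Y(\varepsilon v)|\,dv\qquad(Y\in\mathcal U,\ 0<\varepsilon\le\tfrac12).\tag{12}$$
To see this, choose a basis $Y_j=u^{e_j}+O(u^{e_j+1})$ of $\mathcal U$ with $1=e_1<e_2<\cdots$. The functions $\varepsilon^{-e_j}Y_j(\varepsilon v)\in L^1[0,1]$ depend continuously on $\varepsilon\in[0,\frac12]$, with value $v^{e_j}$ at $\varepsilon=0$. They are linearly independent for every such $\varepsilon$. By compactness, the coefficients of any linear combination are uniformly bounded by a multiple of its $L^1$ norm. The first coefficient of $Y(\varepsilon v)$ is $\varepsilon Y'(0)$, which proves (12).

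Now set
$$M=\max_dN_d^{1/d}\ge1,\qquad\varepsilon=\frac1{2M}.$$
For $0\le u\le\varepsilon$ we have $\sum_iu^{d_i}\le\sum_{d\ge2}2^{-d}=\frac12$. By (EH), (9) and (11),
$$\mathbb E\,e^{-Y_\chi(u)}=\prod_i(1-u^{2d_i-1})\le1,$$
$$\mathbb E\,e^{Y_\chi(u)}=\prod_i\frac{1-u^{p+1-d_i}}{(1-u^p)(1-u^{d_i})}\le\prod_i\frac1{1-u^{d_i}}\le2.$$
Thus $\mathbb E\,e^{|Y_\chi(u)|}\le3$ on $[0,\varepsilon]$.

Put $Z=\chi(\mathfrak g)/M$. By (12) and Jensen's inequality, $\mathbb E\,e^{|Z|/(2b)}\le3$. Hence
$$\mathbb E|Z|^j\le3\,j!\,(2b)^j\quad\text{for all }j.$$

Choose $d$ with $N_d=M^d$. By (10), $\dim\operatorname{Hom}_{\mathcal C_0}(\mathbf 1,\mathfrak g^{\otimes d})\ge N_d$, so $\mathbb EZ^d\ge1$. The Cauchy–Schwarz inequality gives
$$1\le(\mathbb EZ^d)^2\le\mathbb EZ^2\cdot\mathbb EZ^{2d-2}\le\frac{3\,(2d-2)!\,(2b)^{2d-2}}{M^2}.$$
Since $d\le\kappa$, this bounds $M$ in terms of $p$. So $r\le\sum_{d=2}^\kappa M^d$ is bounded in terms of $p$.

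### Rigidity

We use the Nijenhuis–Richardson argument. Lie brackets on a fixed object $V$ form an affine scheme of finite type, on which $\operatorname{Aut}(V)$ acts. At a core algebra, (EH) gives $H^2_{CE}(\mathfrak g,\mathfrak g)=0$. So the differential of the orbit map surjects onto the Zariski tangent space, and the orbit is open. There are only finitely many open orbits.

The map $\phi$ is determined by the bracket, since $\mathfrak g$ has zero centre. Hence there are finitely many core algebras of each length. This proves the first assertion of (a).

A simple group scheme in the sense of [CEO1, Conjecture 1.4] is connected and linearly reductive, has a simple adjoint module, and is not $\mu_p$. By Proposition 6, its Lie algebra is a simple core algebra. So the conjecture follows.

### Rank finiteness

Suppose $\operatorname{rank}\mathcal C$ is bounded. Then $|\Gamma|$ is bounded, by Landau's theorem. The group $\Gamma$ has at most $\operatorname{rank}\mathcal T$ orbits on $\widehat D$, so $|\widehat D|$ is bounded as well. This leaves finitely many pairs $(G_0,z)$.

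By (6), $\operatorname{rank}\mathcal C_0$ is bounded. Each factor in Theorem 2 is at least $(p+3)/(p-1)$, so $r$ is bounded. This leaves finitely many $\mathfrak g$.

Finally, $H^1_{CE}(\mathfrak g,\mathfrak g)=0$ and $\operatorname{Hom}(\mathbf 1,\mathfrak g)=0$. So the ordinary group scheme $\operatorname{Aut}(\mathfrak g)$ has zero Lie algebra and is finite. There are thus finitely many actions of $\Gamma$ on $\mathfrak g$, and Proposition 6 gives (b). ∎

## 7. Proof of Theorem 4

Let $\mathfrak g\ne0$ be a core algebra with $\operatorname{rank}\mathcal C_0\le(p-1)(p-5)/12$. Equivalently,
$$\prod_{i\ge2}\frac{p+1-d_i}{d_i}\le\frac{p-5}6.\tag{13}$$
Throughout, $p$ is large and implied constants are absolute. Write $\|y\|$ for the distance from $y$ to the nearest integer, and put
$$\mathcal L=\log p,\qquad x_i=\frac{d_i-1}p\in(0,\tfrac12),\qquad\delta=\max_i\|2x_i\|.$$

By Lemma 8(a), at least half of the degrees are at most $(p+1)/3$. For such a degree, the factor $a_i=(p+1-d_i)/d_i$ satisfies $a_i\ge2$ and $1/x_i\le3a_i$. For the other degrees, $1/x_i\le5$. Therefore
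$$\sum_i\log(1/x_i)=O(\mathcal L),\qquad r=O(\mathcal L).\tag{14}$$

Steps 1–3 prove that $\delta<p^{-2/3}$, so that every degree is close to $0$ or to $p/2$. Suppose instead that $\delta\ge p^{-2/3}$. Put $T=p^{1/10}/\delta$, so that $p^{1/10}\le T\le p^{23/30}$.

**Step 1: a nearly nonnegative sum.** Define
$$\Psi(y)=\sum_{j\ge1}\frac{\sin2\pi jy}{j^2}=-2\pi\int_0^y\log|2\sin\pi v|\,dv,\qquad\Phi(t)=\sum_i\Psi(tx_i).$$
Note that $|\Phi(t)|\le2r$. By (1) and (3), for $1\le t\le\kappa$,
$$1\le\chi_t(\mathcal O(K))=\prod_i\frac p{\prod_{j=1}^{d_i-1}|1-\zeta^{tj}|^2}.$$

The logarithm of the $i$-th factor is
$$\frac p{\pi t}\Psi(tx_i)+O\big((1+t\delta)\mathcal L\big).$$
Indeed, for $x_i\le\frac14$, compare the sum of $\log|2\sin(\pi tj/p)|$ with its integral over $[0,d_i-1]$. There are $O(1+t\delta)$ intervals of monotonicity. Each contributes an error $O(\mathcal L)$, since the summands and the integrals over intervals of length at most 1 are $O(\mathcal L)$. For $x_i>\frac14$, rewrite the factor as $\prod_{j=d_i}^{\kappa}|1-\zeta^{tj}|^2$ and argue on $[d_i-1,p/2]$, using $\Psi(t/2)=0$.

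For $t\le T$ this gives $\Phi(t)\ge-O(\mathcal L^2p^{-2/15})$. Hence
$$|\Phi(t)|\le\Phi(t)+p^{-1/10}\qquad(1\le t\le T).\tag{15}$$

**Step 2: the sum is not small on average.** We claim that if $U\ge1/\delta$ and $\log(U'/U)\ge\mathcal L^{1/2}$, then
$$\sum_{U<t\le U'}\frac{|\Phi(t)|}t\gg\frac{\log(U'/U)}{\log\mathcal L}.\tag{16}$$

Let $s(n)=\sum_i\sin2\pi nx_i$, and choose $x_*$ among the $x_i$ with $\|2x_*\|=\delta$. Then $\|x_i+x_*\|\ge\delta/2$ for all $i$. The Fejér kernel satisfies $\mathcal F_N(0)=N$ and $0\le\mathcal F_N(y)\le1/(4N\|y\|^2)$. So
$$\sum_{n\le N}\Big(1-\frac nN\Big)s(n)\sin2\pi nx_*=\frac14\sum_i\big(\mathcal F_N(x_i-x_*)-\mathcal F_N(x_i+x_*)\big)\ge\frac14\Big(N-\frac r{N\delta^2}\Big).$$

Since $|s(n)|\le r=O(\mathcal L)$, it follows that $\sum_{U<n\le y}|s(n)|\ge y/8$ whenever $y\ge\mathcal L^2U$. Partial summation gives
$$\sum_{U<n\le U'/\mathcal L^2}\frac{|s(n)|}n\ge\frac19\log(U'/U).$$

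Möbius inversion of $\Phi(t)=\sum_js(jt)/j^2$ gives
$$|s(n)|\le\sum_{j\le\mathcal L^2}\frac{|\Phi(jn)|}{j^2}+O(1/\mathcal L).$$
Substitute this into the previous inequality and use $\sum_{j\le\mathcal L^2}1/j=O(\log\mathcal L)$. This proves (16).

**Step 3: a contradiction.** The partial sums of $\sum_t\sin(2\pi ty)/t$ are uniformly bounded. So $\sum_{t\le T}\Phi(t)/t=O(r)$, and by (15) the same holds with $|\Phi|$ in place of $\Phi$. Applying (16) with $U=1/\delta$ and $U'=T$ gives $r\gg\mathcal L/\log\mathcal L$.

At least $r/2$ of the $x_i$ are below $1/3$, and these satisfy $x_i\le\|2x_i\|\le\delta$. So (14) gives
$$\log(1/\delta)=O(\log\mathcal L).\tag{17}$$

Put $\sigma=\mathcal L^{-2/3}$. Jordan's totient $J_\alpha(t)=t^\alpha\prod_{\ell\mid t}(1-\ell^{-\alpha})$, where $\ell$ runs over primes, satisfies $\sum_{t\mid n}J_\alpha(t)=n^\alpha$. Let $w(t)$ be its derivative in $\alpha$ at $\alpha=1-\sigma$. Then
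$$\sum_{t\mid n}w(t)=n^{1-\sigma}\log n,\qquad0\le J_{1-\sigma}(t)\log t\le w(t)\le t^{1-\sigma}\log t.$$
By absolute convergence,
$$\sum_{t\ge1}\frac{w(t)\Phi(t)}{t^2}=\sum_i\sum_{n\ge1}\frac{\log n}{n^{1+\sigma}}\sin2\pi nx_i.\tag{18}$$

The inner sum on the right is $O(\log(1/x_i))$. To see this, use $|\sin2\pi nx_i|\le2\pi nx_i$ for $n\le3/x_i$, and Abel summation beyond that point. So (18) is $O(\mathcal L)$, by (14).

On the left, the terms with $t>T$ contribute $\mathcal L^{O(1)}T^{-\sigma}=o(1)$. Together with (15), this gives
$$\sum_{t\le T}\frac{w(t)|\Phi(t)|}{t^2}=O(\mathcal L).\tag{19}$$

Take $U=e^{1/\sigma}$. Then $U\ge1/\delta$ by (17), and $U^2\le T$. For $U<t\le U^2$ we have $t^\sigma\le e^2$, so
$$\sum_{\ell\mid t}\ell^{\sigma-1}\le e^2\sum_{\ell\mid t}\ell^{-1}=O(\log\log\mathcal L).$$
Hence $w(t)/t\ge\mathcal L^{2/3-o(1)}$ in this range. By (16) with $U'=U^2$, the left side of (19) is at least $\mathcal L^{4/3-o(1)}$. This contradiction proves that $\delta<p^{-2/3}$.

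**Step 4: conclusion.** Every degree is now at most $p^{1/3}$ or at least $p/2-p^{1/3}$. By (13), at most one $d_i$ with $i\ge2$ is of the first kind. If there is none, Lemma 8(b) gives $\mathrm{Ver}_p^+$ or $\mathcal D_p$.

Otherwise $d_2\le p^{1/3}$, and (13) forces $d_2\ge6$. Put $\mathfrak k=L_3\oplus L_{2d_2-1}\subset\mathfrak g$. The object $\mathfrak k\otimes\mathfrak k$ involves only $L_n$ with $n<4p^{1/3}$, and no other summand of $\mathfrak g$ is of this form. So $\mathfrak k$ is a subalgebra, and hence a core algebra.

By Lemma 7, $\mathfrak k$ is simple. By (N), it has type $G_2$ and $d_2=6$. The factor $(p+1-d_2)/d_2$ then equals the right side of (13). So $r=2$ and $\mathcal C_0\simeq\mathrm{Ver}_p(G_2)$, which attains the bound.

For the last assertion, suppose $\operatorname{rank}\mathcal C\le cp$. Theorem 1 gives $\operatorname{rank}\mathcal T\le3c$, so $|\Gamma|$ is bounded in terms of $c$. By (6), $\operatorname{rank}\mathcal C_0<(p-1)(p-5)/12$ once $p$ is large. ∎
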